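\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\O{\mathcal O}
\def\P{\mathcal P}

\begin{document}

\title[The Pythagoras number of the simplest cubic fields]{A short proof of Tinkov\'a's theorem on the Pythagoras number of the simplest cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tinkov\'a proved that the order $\Z[\rho]$, where $\rho^3=a\rho^2+(a+3)\rho+1$, has Pythagoras number $6$ for every integer $a\geq 3$. We give a short proof of this theorem by showing that $7+\rho^2+(1+\rho^{-1})^2$ is not a sum of five squares. The argument treats all $a\geq 3$ at once, and it needs neither indecomposable integers nor a computer.
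\end{abstract}

\maketitle

\section{Introduction}

The Pythagoras number $\P(\O)$ of a commutative ring $\O$ is the least $m$ such that every sum of squares in $\O$ is a sum of $m$ squares in $\O$. For example, $\P(\Z)=4$: four squares suffice by Lagrange's theorem, and the number $7$ requires all four.

For orders in totally real number fields, this invariant is finite but unbounded, as was shown by Scharlau \cite{Sc}. Kala and Yatsyna \cite{KY} bounded it in terms of the degree $d$ of the field. For $2\leq d\leq 5$, their bound is $d+3$, and it comes from the work of Mordell and Ko on sums of squares of linear forms. By the results of Peters \cite{Pet}, all but finitely many real quadratic orders attain this bound.

This paper deals with Shanks' simplest cubic fields \cite{Sh}, which are defined by the polynomials $t^3-at^2-(a+3)t-1$ with an integer $a\geq -1$. We give a new proof of the following theorem of Tinkov\'a \cite{Ti}.

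\begin{theorem} \label{thm:main}
If $a\geq 3$ is an integer and $\rho^3-a\rho^2-(a+3)\rho-1=0$, then $\P(\Z[\rho])=6$.
\end{theorem}

The substance of the theorem is the lower bound. Tinkov\'a obtains it from the element $7+\rho^2+(\rho'-1)^2$, where $\rho'=-1-\rho^{-1}$ is a conjugate of $\rho$, by listing all the squares which are totally smaller than this element. Her list rests on the classification of the indecomposable integers of $\Z[\rho]$ \cite{KT}, on the knowledge of fundamental units, and on estimates of norms and conjugates. Small values of $a$ (namely $3\leq a\leq 14$ in the preprint version) are handled by a computer. The same method was later applied to other families of cubic fields \cite{GT, KST}.

We use the slightly different element $7+\rho^2+\rho'^2$, and we do not look for the individual squares below it. Instead, we expand a whole sum of squares in the basis $1,\rho,\rho'$. This gives three equations for three integer vectors, which are solved by a parity observation and two inequalities.

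Several ingredients come from earlier work. The choice of $7$ plus two squares is modelled on Tinkov\'a's element, and Peters \cite{Pet} had used $7$ plus one square in quadratic orders. Comparing coefficients and using parity is a standard approach to quadratic and biquadratic orders; see Kr\'asensk\'y, Ra\v{s}ka and Sgallov\'a \cite[Section~3]{KRS}. The basis $1,\rho,\rho'$ appears, for example, in \cite{LP}, and our deduction of the upper bound is that of \cite[Corollary~3.3]{KY}. The contribution of this paper is the argument for the lower bound in Section~\ref{Sec:proof}. Section~\ref{Sec:prelim} prepares for it, and Section~\ref{Sec:small} comments on the assumption $a\geq 3$.

\section{Preliminaries} \label{Sec:prelim}

The polynomial $t^3-at^2-(a+3)t-1$ does not vanish at $\pm1$, so it is irreducible over $\Q$, and $1,\rho,\rho^2$ is a $\Z$-basis of $\Z[\rho]$. Put
\[
\rho'=-1-\rho^{-1}=a+2+a\rho-\rho^2.
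\]
The last expression shows that $1,\rho,\rho'$ is also a $\Z$-basis of $\Z[\rho]$. Its multiplication table is
\begin{equation} \label{eq:table}
\rho^2=a+2+a\rho-\rho',\qquad \rho\rho'=-1-\rho,\qquad \rho'^2=2+\rho+(a+1)\rho'.
\end{equation}
The first two formulas restate the two expressions for $\rho'$. The third follows from them, since $\rho'^2=(a+2+a\rho-\rho^2)\rho'=(a+2)\rho'+(\rho-a)(1+\rho)$.

For $x,y\in\Z^n$, we write $x\cdot y=\sum_i x_iy_i$ and $|x|^2=x\cdot x$. The standard basis of $\Z^n$ is denoted by $e_1,\dots,e_n$.

We quote one classical result. It is used only for the upper bound, and it is also the source of that bound in \cite{KY} and \cite{Ti}.

\begin{theorem}[Mordell, Ko \cite{Mo, Ko}] \label{thm:MK}
Every finite sum of squares of linear forms in three variables with coefficients in $\Z$ is a sum of six squares of such linear forms (some of which may be zero).
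\end{theorem}

\section{Proof of Theorem \ref{thm:main}} \label{Sec:proof}

Let $a\geq 3$, and consider the sum of six squares
\[
\gamma=7+\rho^2+\rho'^2=1^2+1^2+1^2+2^2+\rho^2+\rho'^2.
\]
We will show that every decomposition of $\gamma$ into squares consists of $\rho^2$, $\rho'^2$ and squares of rational integers.

\subsection{Comparing coefficients} \label{subsec:coef}

Suppose that
\begin{equation} \label{eq:dec}
\gamma=\sum_{i=1}^n(x_i+y_i\rho+z_i\rho')^2
\end{equation}
for some vectors $x,y,z\in\Z^n$, and write $|y|^2=1+p$ and $|z|^2=1+q$. Expanding the squares and cancelling $\rho^2+\rho'^2$, we get
\[
7=|x|^2+p\rho^2+q\rho'^2+2(x\cdot y)\rho+2(x\cdot z)\rho'+2(y\cdot z)\rho\rho'.
\]
We now use \eqref{eq:table} to compare the coefficients of $1$, $\rho$ and $\rho'$. The first comparison gives $|x|^2+(a+2)p+2q-2\,y\cdot z=7$, which we rewrite using $|y-z|^2=2+p+q-2\,y\cdot z$. The three equations then read
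\begin{align}
|x|^2+|z|^2+|y-z|^2+(a+1)p&=10, \label{eq:A}\\
2\,x\cdot y-2\,y\cdot z+ap+q&=0, \label{eq:B}\\
2\,x\cdot z-p+(a+1)q&=0. \label{eq:C}
\end{align}

\begin{lemma} \label{lemma:pq}
In every decomposition \eqref{eq:dec}, we have $p=q=0$.
\end{lemma}

\begin{proof}
Modulo $2$, equations \eqref{eq:B} and \eqref{eq:C} give $q\equiv ap$ and $p\equiv(a+1)q\equiv a(a+1)p\equiv 0$. Thus $p$ and $q$ are even. As they are at least $-1$, they are non-negative. It also follows that $|z|^2$ is odd and $|y-z|^2$ is even.

Assume that $p\geq 2$. Then $(a+1)p\geq 8$, so $|z|^2+|y-z|^2\leq 2$ by \eqref{eq:A}. By parity, $|z|^2=1$ and $y=z$, which contradicts $|y|^2\geq 3$. Hence $p=0$.

Assume that $q\geq 2$. Then $y\neq z$, so $|y-z|^2\geq 2$ by parity, and $|x|^2+|z|^2\leq 8$ by \eqref{eq:A}. Now \eqref{eq:C} yields
\[
0\leq |x+z|^2=|x|^2+|z|^2-(a+1)q\leq 8-8=0.
\]
Therefore $x=-z$ and $|x|^2+|z|^2=8$. This gives $|z|^2=4$, but $|z|^2$ is odd. Hence $q=0$.
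\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take any decomposition \eqref{eq:dec}. By Lemma \ref{lemma:pq}, each of the vectors $y$ and $z$ is a standard basis vector up to sign, and \eqref{eq:B} and \eqref{eq:C} become
\[
x\cdot y=y\cdot z,\qquad x\cdot z=0.
\]
If $y=\pm z$, these equations give $0=x\cdot y=y\cdot z=\pm1$, which is absurd. So, after reordering the elements $x_i+y_i\rho+z_i\rho'$ and changing their signs, we have $y=e_1$ and $z=e_2$. The same two equations now give $x_1=x_2=0$. Thus the first two squares in \eqref{eq:dec} are $\rho^2$ and $\rho'^2$, and
\[
x_3^2+\dots+x_n^2=7.
\]
Since $7$ is not a sum of three squares in $\Z$, we get $n\geq 6$. This proves $\P(\Z[\rho])\geq 6$.

On the other hand, every sum of squares in $\Z[\rho]$ equals $Q(1,\rho,\rho')$, where $Q$ is a sum of squares of linear forms in three variables with coefficients in $\Z$. By Theorem \ref{thm:MK}, $Q$ is a sum of six such squares. Evaluating them at $(1,\rho,\rho')$ shows that $\P(\Z[\rho])\leq 6$.
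\end{proof}

\section{The case $-1\leq a\leq 2$} \label{Sec:small}

The range $a\geq 3$ is exactly the range in which $\gamma$ needs six squares. Indeed, \eqref{eq:table} gives the identity
\[
7+\rho^2+\rho'^2=(\rho+\rho')^2+(\rho'-2)^2+(\rho'-a+1)^2+a(2-a),
\]
whose right-hand side is a sum of at most four squares for $a=0,1,2$. For these three values, we have $5\leq\P(\Z[\rho])\leq 6$ by \cite{Ti}, and our argument does not decide between the two possibilities. For $a=-1$, Kr\'asensk\'y \cite{Kr} proved that $\P(\Z[\rho])=4$.

\end{document}
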